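% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\def\Spec{\operatorname{Spec}}
\def\rank{\operatorname{rank}}
\def\tr{\operatorname{tr}}
\def\im{\operatorname{im}}
\def\diag{\operatorname{diag}}
\def\phi{\varphi}
\NoBlackBoxes

\topmatter
\title
Proper holomorphic mappings of spectral domains
\endtitle

\abstract
Let $\Omega_n(D)$, $n\geq 2$, be the set of $n\times n$ matrices with spectrum in a planar domain $D$. We prove that all proper holomorphic self-mappings of $\Omega_n(D)$ are automorphisms if and only if $D$ omits at least two points. The case of the disc is Zwonek's theorem on the spectral unit ball. We also describe the proper holomorphic mappings between domains given by arbitrary bounded conditions on the eigenvalues, and we extend Zwonek's theorem to all complex semisimple Lie algebras.
\endabstract

\thanks
keywords: spectral unit ball, proper holomorphic mappings, symmetric products, adjoint quotient
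\endthanks
\endtopmatter

\document

Throughout the paper $n\geq 2$, $\Cal M_n$ is the algebra of complex matrices of order $n$, and $\Bbb I_n$ is its unit. For $z\in\Bbb C^n$ put $P_z(t):=t^n+\sum_{j=1}^n(-1)^jz_jt^{n-j}$. The mappings $\sigma:\Cal M_n\to\Bbb C^n$ and $\pi_n:\Bbb C^n\to\Bbb C^n$ are defined by
$$
P_{\sigma(A)}(t)=\det(t\Bbb I_n-A),\qquad P_{\pi_n(\lambda)}(t)=(t-\lambda_1)\cdots(t-\lambda_n).
$$
We write $\Delta(z)$ for the discriminant of $P_z$, and we put $\Cal J:=\Delta^{-1}(0)$ and $\Cal T_z:=\sigma^{-1}(z)$. The following facts are classical. See \cite{Kos~1963}, and \cite{Mos~1955} for the diffeomorphism in (c).

\roster
\item"(a)" The companion matrix gives a holomorphic right inverse $C$ of $\sigma$. Every $\Cal T_z$ is an irreducible analytic set of codimension $n$.
\item"(b)" We have $\rank\sigma'(A)=n$ exactly when $A$ is non-derogatory. The remaining matrices form an analytic set of codimension at least two.
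\item"(c)" For $z\notin\Cal J$ the set $\Cal T_z$ is a single conjugacy class. It is a submanifold biholomorphic to $GL_n/T$, where $T$ is the diagonal torus. It is diffeomorphic to the tangent bundle of the flag manifold, which is compact, orientable and of non-zero Euler characteristic.
\endroster

For a domain $U\subset\Bbb C^n$ put $\Cal X_U:=\sigma^{-1}(U)$ and $\tilde U:=\pi_n^{-1}(U)$. By (a) the set $\Cal X_U$ is connected. We call it a {\it spectral domain}. The main examples are
$$
\Omega_n(D):=\{A\in\Cal M_n:\Spec(A)\subset D\}=\Cal X_{\pi_n(D^n)},
$$
where $D\subset\Bbb C$ is a domain. The unit disc $\Bbb D$ gives the spectral unit ball $\Omega_n$. We call a mapping $\Psi$ {\it spectrum-preserving} if $\sigma\circ\Psi=\sigma$.

Let $\phi:\tilde U\to\Bbb C^n$ be a holomorphic mapping that commutes with permutations of the coordinates. For $z=\pi_n(\lambda)\in U\setminus\Cal J$ let $p_z$ be the polynomial of degree less than $n$ with $p_z(\lambda_j)=\phi_j(\lambda)$ for all $j$. By Cramer's rule, each coefficient of $p_z$ is an antisymmetric holomorphic function of $\lambda$ divided by the Vandermonde determinant. It therefore extends to a holomorphic function of $z\in U$. We obtain a holomorphic mapping
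$$
F_\phi(A):=p_{\sigma(A)}(A),\qquad A\in\Cal X_U .
$$
If $\phi(\lambda)=(g(\lambda_1),\ldots,g(\lambda_n))$, then $F_\phi(A)=g(A)$ in the sense of the functional calculus. The quotients
$$
\frac{\phi_j(\lambda)-\phi_k(\lambda)}{\lambda_j-\lambda_k},\qquad j\neq k,\tag{1}
$$
are holomorphic on $\tilde U$. We call $\phi$ {\it admissible} if they have no zeros.

Holomorphic self-mappings of $\Omega_n$ were first studied in \cite{Ran-Whi~1991}. Edigarian and Zwonek showed that a proper one acts on the spectrum by a finite Blaschke product \cite{Edi-Zwo~2005}. Starting from this, Zwonek proved in \cite{Zwo~2008} that it is an automorphism, as in Alexander's theorem for the Euclidean ball \cite{Ale~1977}. The description of proper mappings of $\pi_n(\Bbb D^n)$ given in \cite{Edi-Zwo~2005} was later extended to other symmetric products (see \cite{Cha-Gor~2015} and \cite{Bha-Bis-Div-Jan~2018}). Self-mappings of $\Omega_n(D)$ were studied in \cite{Ber-Cha-Lon~2021}, in connection with Cartan's uniqueness theorem, for $D$ omitting at least $2n$ points. By \cite{Zwo~2018} this is exactly the range in which $\pi_n(D^n)$ is Kobayashi hyperbolic.

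Our main result determines all planar domains for which Zwonek's theorem holds. The answer does not depend on $n$.

\proclaim{Theorem 1} Let $D\subset\Bbb C$ be a domain and $n\geq 2$. Every proper holomorphic mapping $\Omega_n(D)\to\Omega_n(D)$ is an automorphism if and only if $\#(\Bbb C\setminus D)\geq 2$.
\endproclaim

When more points are omitted, we can treat two different domains and give the form of the mapping. The bound $n+1$ below is optimal (see Remark 12).

\proclaim{Theorem 2} Let $D_1,D_2\subset\Bbb C$ be domains with $\#(\Bbb C\setminus D_2)\geq n+1$. The proper holomorphic mappings $\Omega_n(D_1)\to\Omega_n(D_2)$ are exactly the mappings $A\mapsto g(\Psi(A))$, where $g:D_1\to D_2$ is biholomorphic and $\Psi$ is a spectrum-preserving automorphism of $\Omega_n(D_1)$. In particular, they are biholomorphic.
\endproclaim

We deduce this from a result on general spectral domains. Consider the following condition on a domain $V$, which holds for instance if $V$ is bounded.

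\roster
\item"(H)" The union of the images of all non-constant holomorphic mappings $\Bbb C\to V$ is not dense in $V$.
\endroster

\proclaim{Theorem 3} Let $U,V\subset\Bbb C^n$ be domains, where $V$ satisfies {\rm (H)}. The proper holomorphic mappings $\Cal X_U\to\Cal X_V$ are exactly the mappings $F_\phi\circ\Psi$, where $\phi:\tilde U\to\tilde V$ is proper and admissible and $\Psi$ is a spectrum-preserving automorphism of $\Cal X_U$.
\endproclaim

Here branching can occur. For example, the product of a disc of scalar matrices with the traceless part of $\Omega_n$ is a spectral domain, and one may square the first factor. This example uses the centre of $\Cal M_n$. Without a centre we have the following.

\proclaim{Theorem 4} Let $\frak g$ be a complex semisimple Lie algebra of rank $r$, and let $\chi:\frak g\to\Bbb C^r$ be given by homogeneous generators of the algebra of invariant polynomials. Let $U,V\subset\Bbb C^r$ be domains, where $V$ satisfies {\rm (H)} and $0\in V$. Then every proper holomorphic mapping $\chi^{-1}(U)\to\chi^{-1}(V)$ is biholomorphic.
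\endproclaim

From \cite{Zwo~2008} we take the plan of first proving injectivity on the sets $\Cal T_z$ and then exploiting their singularities. We obtain the injectivity differently, from intersection numbers. That method also applies when $D$ omits between $2$ and $n$ points, where even automorphisms need not respect the sets $\Cal T_z$.

Recall that a proper holomorphic mapping between connected Stein manifolds of equal dimension is a finite branched covering. It is biholomorphic if its multiplicity is one. A sheaf of abelian groups on a complex manifold is {\it constructible} if it is locally constant, with finitely generated stalks, on the strata of a complex analytic stratification. Kernels, cokernels and direct images under finite holomorphic mappings preserve constructibility. We need the following form of the vanishing theorems of Andreotti--Frankel and Artin.

\proclaim{Proposition 5 {\rm (see Theorems 10.3.8 and 10.3.12 in \cite{Kas-Sch~1990})}} Let $\Cal F$ be a constructible sheaf on a Stein manifold $X$, supported in an analytic set of dimension at most $k$. Then $H^j(X,\Cal F)=0$ for $j>k$.
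\endproclaim

We combine it with the transfer homomorphism, a standard tool for endomorphisms of compact manifolds (see e.g. \cite{Bea~2001}). Cohomology has integer coefficients unless others are indicated.

\proclaim{Lemma 6} Let $X$ be a connected Stein manifold of dimension $N$ with the homotopy type of a finite CW complex. Assume that some connected finite unbranched covering $\hat X$ of $X$ contains two compact $N$-cycles with non-zero intersection number. Then every proper holomorphic mapping $F:X\to X$ is an automorphism.
\endproclaim
\demo{Proof} Let $d$ be the multiplicity of $F$ and $m_x$ its local multiplicity at $x$. Assume first that $\hat X=X$. The formula
$$
(\tau s)(y):=\sum_{x\in F^{-1}(y)}m_xs(x)
$$
defines a morphism of sheaves $\tau:F_*\Bbb Z_X\to\Bbb Z_X$. Let $\Cal K,\Cal I,\Cal C$ be its kernel, image and cokernel. The sheaf $\Cal C$ is supported in the set of critical values of $F$, which is analytic of dimension less than $N$. By Proposition 5, the last terms of the exact sequences
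$$
\gather
H^N(X,F_*\Bbb Z_X)\to H^N(X,\Cal I)\to H^{N+1}(X,\Cal K),\\
H^N(X,\Cal I)\to H^N(X)\to H^N(X,\Cal C)
\endgather
$$
vanish. As $F$ is finite, the cohomology of $F_*\Bbb Z_X$ is that of $X$, with or without compact supports. Hence the transfer $\tau:H^N(X)\to H^N(X)$ is surjective.

On $H_c^{2N}(X)=\Bbb Z$ both $F^*$ and $\tau F^*$ are multiplication by $d$, so $\tau$ is the identity there. The projection formula now gives
$$
\alpha\cup F^*\beta=\tau\alpha\cup\beta\in\Bbb Z,\qquad \alpha\in H^N(X),\ \beta\in H^N_c(X).\tag{2}
$$
Let $\Lambda$ be $H^N_c(X)\cong H_N(X)$ modulo torsion. This is a free abelian group of finite rank. By the universal coefficient theorem, every homomorphism $\Lambda\to\Bbb Z$ has the form $\beta\mapsto\alpha\cup\beta$. Thus \thetag{2} shows that the transpose of $F^*:\Lambda\to\Lambda$ is surjective, and so $F^*$ is an automorphism of $\Lambda$.

Let $q>0$ be the greatest common divisor of the intersection numbers $\beta\cup\beta'$, $\beta,\beta'\in\Lambda$. Since $F^*\beta\cup F^*\beta'=d(\beta\cup\beta')$, we get $q=dq$. Hence $d=1$.

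In general, let $\hat X$ have $m$ sheets, and let $H$ be the intersection of all subgroups of index at most $m$ in the fundamental group of $X$. That group is finitely generated, so $H$ is a normal subgroup of finite index. Every endomorphism maps $H$ into itself, because taking preimages does not increase the index. Hence $F$ lifts to a self-mapping of the covering $X'$ corresponding to $H$. The lift is proper, holomorphic and of multiplicity $d$. The manifold $X'$ is Stein and of finite homotopy type. It covers $\hat X$, so the full preimages of our two cycles have non-zero intersection number. The first case gives $d=1$.
\qed
\enddemo

The self-intersection number of the zero section of a tangent bundle is, up to sign, the Euler characteristic of the base. Thus (c) and Lemma 6 give the following.

\proclaim{Corollary 7} If $z,w\notin\Cal J$, then every proper holomorphic mapping $\Cal T_z\to\Cal T_w$ is biholomorphic.
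\endproclaim

Next we apply Lemma 6 to the whole domain. The cycles will consist of normal matrices with spectrum on a lemniscate.

\proclaim{Lemma 8} Let $E\subset\Bbb C$ be finite, $\#E\geq 2$. Then every proper holomorphic self-mapping of $X:=\Omega_n(\Bbb C\setminus E)$ is an automorphism.
\endproclaim
\demo{Proof} The domain $X$ is a smooth affine variety, so it is Stein and of finite homotopy type. After an affine change of variable we may assume that $1,-1$ is a closest pair of points of $E$. Then $|1-a^2|\geq4$ for all other $a\in E$. In particular, the lemniscate $\{|1-\zeta^2|=1\}$ misses $E$.

Put $\theta(t):=\pi(1-\cos t)$ for $t\in\Bbb R$. The function $\sin(\theta(t)/2)/\sin^2t$ extends to a positive real analytic function on $\Bbb R$. Hence $\sin(\theta/2)=s^2$, where $s$ is a real-valued, real analytic, $2\pi$-periodic function with simple zeros at $0$ and $\pi$. Define
$$
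\gamma(e^{it}):=(1-i)s(t)e^{i\theta(t)/4}.
$$
Then $1-\gamma(e^{it})^2=e^{i\theta(t)}$, and $\gamma$ extends holomorphically to a neighborhood of the unit circle. Therefore $u\mapsto\gamma(u)$ is a smooth mapping of the unitary group $\Bbb U_n$ into $X$, and
$$
\det(\Bbb I_n-\gamma(u)^2)=e^{i\Theta(u)},\qquad \Theta(u):=\pi(n-\operatorname{Re}\tr u).
$$
We have $0\leq\Theta\leq2\pi n$. The value $0$ is attained only at $\Bbb I_n$, and the value $2\pi n$ only at $-\Bbb I_n$.

Let $m:=2n+1$ and consider the unbranched covering
$$
\hat X:=\{(A,w)\in X\times\Bbb C:w^m=\det(\Bbb I_n-A^2)\}.
$$
The group $\Bbb U_n$ is a compact connected orientable manifold of real dimension $n^2$. We define two $n^2$-cycles $\Gamma_0,\Gamma_1:\Bbb U_n\to\hat X$ by
$$
\Gamma_0(u):=\big(\gamma(u),e^{i\Theta(u)/m}\big),\qquad
\Gamma_1(v):=\big(\gamma(v),e^{i(\Theta(v)+2\pi n)/m}\big).
$$
Since $4\pi n/m<2\pi$, the equality $\Gamma_0(u)=\Gamma_1(v)$ forces $\Theta(u)=\Theta(v)+2\pi n$, that is, $u=-\Bbb I_n$ and $v=\Bbb I_n$. This pair does give an intersection, because $\gamma(\pm\Bbb I_n)=0$.

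Use $A$ as a local coordinate on $\hat X$, and let $\Cal H$ be the real space of Hermitian matrices. For small $Z\in\Cal H$,
$$
\gamma(-e^{iZ})=(1+i)s'(\pi)Z+O(\|Z\|^2),\qquad
\gamma(e^{iZ})=(1-i)s'(0)Z+O(\|Z\|^2).
$$
The spaces $(1+i)\Cal H$ and $(1-i)\Cal H$ are complementary in $\Cal M_n$. So the only intersection is transversal, and the intersection number is $\pm1$. Lemma 6 applies to the component of $\hat X$ containing both cycles.
\qed
\enddemo

We turn to condition (H).

\proclaim{Lemma 9} If $\#(\Bbb C\setminus D)\geq n+1$, then $\pi_n(D^n)$ satisfies {\rm (H)}.
\endproclaim
\demo{Proof} Take distinct $a_0,\ldots,a_n\notin D$ and put $\ell_j(z):=P_z(a_j)/\prod_{k\neq j}(a_j-a_k)$. These affine functions have no zeros in $\pi_n(D^n)$, and any $n$ of them are affine coordinates on $\Bbb C^n$. By Lagrange's formula, $\ell_0+\dots+\ell_n=1$.

A theorem of E. Borel says that if finitely many zero-free entire functions have sum $1$ and no non-empty subsum vanishes identically, then all of them are constant (see \cite{Lan~1987}, Chapter VII). Hence every non-constant entire curve in $\pi_n(D^n)$ lies in one of the finitely many hyperplanes $\{\sum_{j\in I}\ell_j=0\}$, where $\emptyset\neq I\subsetneq\{0,\ldots,n\}$.
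\qed
\enddemo

For a holomorphic mapping $f:U\to V$ let $W_f$ be the complex subspace of $U\times\Cal X_V$ defined by the $n$ equations $f(z)=\sigma(B)$. The first step of the next proof is the Liouville type argument of \cite{Ran-Whi~1991}, also used in \cite{Edi-Zwo~2005} and \cite{Ber-Cha-Lon~2021}.

\proclaim{Proposition 10} Let $V$ satisfy {\rm (H)} and let $F:\Cal X_U\to\Cal X_V$ be proper and holomorphic. Then $\sigma\circ F=f\circ\sigma$ for a proper holomorphic mapping $f:U\to V$, and $(\sigma,F):\Cal X_U\to W_f$ is biholomorphic. Moreover, for every $A\in\Cal X_U$,
$$
F'(A)\text{ maps }\ker\sigma'(A)\text{ isomorphically onto }\ker\sigma'(F(A)),\tag{3}
$$
$$
\im f'(\sigma(A))+\im\sigma'(F(A))=\Bbb C^n.\tag{4}
$$
\endproclaim
\demo{Proof} Let $V_0\subset V$ be a non-empty open set that meets no non-constant entire curve in $V$. As $F$ is onto, the open set $(\sigma\circ F)^{-1}(V_0)$ is non-empty. For $A$ in this set and $Z\in\Cal M_n$, the curve $t\mapsto\sigma(F(e^{tZ}Ae^{-tZ}))$ is constant. By the identity principle, $\sigma\circ F$ is invariant under conjugation on all of $\Cal X_U$. Put $f:=\sigma\circ F\circ C$. By (c), $\sigma\circ F=f\circ\sigma$ outside $\sigma^{-1}(\Cal J)$, and hence everywhere.

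By Remmert's theorem, $F(\Cal T_z)$ is an analytic subset of $\Cal T_{f(z)}$ of the same dimension. So (a) gives $F(\Cal T_z)=\Cal T_{f(z)}$. It follows that $f^{-1}(K)=\sigma(F^{-1}(C(K)))$ for compact $K\subset V$. Thus $f$ is proper, and in particular finite.

The projection $W_f\to\Cal X_V$ is therefore finite, so $W_f$ is a complete intersection of pure dimension $n^2$. By (b), its equations have independent differentials outside a subset of codimension at least two in $W_f$. By Serre's criterion, $W_f$ is reduced and normal.

The mapping $\Phi:=(\sigma,F):\Cal X_U\to W_f$ is proper, finite and onto. By Corollary 7 it is bijective over the set of $z\notin\Cal J\cup f^{-1}(\Cal J)$. Hence it has a holomorphic inverse outside a nowhere dense analytic subset of $W_f$. By properness, this inverse locally takes values in compact subsets of $\Cal X_U$. By normality it extends to all of $W_f$, and so $\Phi$ is biholomorphic.

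In particular, $\Phi'(A)$ is an isomorphism of $\Cal M_n$ onto the Zariski tangent space
$$
\{(\xi,Z)\in\Bbb C^n\times\Cal M_n:f'(\sigma(A))\xi=\sigma'(F(A))Z\}.
$$
Taking $\xi=0$ gives \thetag{3}. The fact that this space has dimension $n^2$ gives \thetag{4}.
\qed
\enddemo

\demo{Proof of Theorem 4} By \cite{Kos~1963} and \cite{Mos~1955}, facts (a)--(c) hold for $\chi$, with $r$ in place of $n$. The companion matrix is replaced by Kostant's section, non-derogatory matrices by regular elements, and $GL_n/T$ by the adjoint group modulo a maximal torus. The set $\Cal J$ becomes the discriminant hypersurface. Corollary 7 and Proposition 10 use only these facts and the generation of the group by exponentials, so they remain valid.

Let $F$ be proper and let $F(A)=0$. Such an $A$ exists because $0\in V$. All components of $\chi$ have degree at least two, so $\chi'(0)=0$. By \thetag{3}, $\chi'(A)=0$ and $F'(A)$ is invertible. The Killing quadratic form is a polynomial in $\chi$, so $A$ is one of its critical points. As the form is non-degenerate, $A=0$. Thus $0$ is a regular value with a single preimage, and $F$ has multiplicity one.
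\qed
\enddemo

Returning to matrices, we match the eigenvalues of $A$ with those of $F(A)$.

\proclaim{Lemma 11} In the situation of Proposition 10 there is a proper admissible mapping $\phi:\tilde U\to\tilde V$ with $\pi_n\circ\phi=f\circ\pi_n$.
\endproclaim
\demo{Proof} We first show that
$$
(\Delta\circ f)/\Delta\text{ is holomorphic and has no zeros on }U.\tag{5}
$$
The set $\Cal T_z$ contains a derogatory matrix exactly when $z\in\Cal J$. So (b) and \thetag{3} imply that $\Delta$ and $\Delta\circ f$ have the same zeros in $U$.

Let $\Cal J^0$ be the set of $w$ for which $P_w$ has exactly $n-1$ distinct roots. On $\Cal J^0$ we have $\Delta'\neq0$. Suppose that $f(z)\in\Cal J^0$, and take a diagonal matrix $B\in\Cal T_{f(z)}=F(\Cal T_z)$. By Gershgorin's theorem, the eigenvalues of $B+Z$ differ from those of $B$ by $O(\|Z\|)$. Hence $\Delta(\sigma(B+Z))=O(\|Z\|^2)$, so $\im\sigma'(B)\subset\ker\Delta'(f(z))$. Now \thetag{4} gives $(\Delta\circ f)'(z)\neq0$. The set $\Cal J\setminus\Cal J^0$ and its preimage under $f$ have codimension at least two. Therefore both $\Delta$ and $\Delta\circ f$ vanish to first order along every component of their zero set. This proves \thetag{5}.

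For $z=\pi_n(\lambda)\notin\Cal J$ let $x_j(\lambda)\in H^2(\Cal T_z)$ be the first Chern class of the line bundle $A\mapsto\ker(A-\lambda_j\Bbb I_n)$. By (c) and \cite{Bor~1953}, $H^*(\Cal T_z)$ is the quotient of $\Bbb Z[x_1,\ldots,x_n]$ by the ideal generated by the elementary symmetric polynomials. In particular, the lattice dual to $H^2$ is the root lattice
$$
A_{n-1}=\{a\in\Bbb Z^n:a_1+\dots+a_n=0\}.
$$
Over $\Bbb Q$, the kernel of $\operatorname{Sym}^2H^2\to H^4$ is spanned by $Q:=\sum x_j^2$, a positive definite form on $A_{n-1}$.

A graded automorphism of the ring multiplies $Q$ by a constant. This constant is positive, and it equals $1$ because the determinant of the automorphism on $H^2$ is $\pm1$. The isometries of $A_{n-1}$ are the permutations and their negatives (see \cite{Con-Slo~1999}, Chapter 4). So the automorphism has the form $x_j\mapsto\epsilon x_{\nu(j)}$ with $\epsilon=\pm1$ and a permutation $\nu$. For $n\geq3$ this representation is unique. For $n=2$ we make it unique by requiring $\epsilon=1$.

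Now let $\lambda\in\tilde U$ and $z=\pi_n(\lambda)\notin\Cal J$. The mapping $F:\Cal T_z\to\Cal T_{f(z)}$ is biholomorphic, and $f(z)\notin\Cal J$. With the above convention there is therefore a unique ordering $\phi(\lambda)$ of the roots of $P_{f(z)}$ such that, for some $\epsilon$,
$$
F^*x_j(\phi(\lambda))=\epsilon x_j(\lambda),\qquad j=1,\ldots,n.
$$
By uniqueness, $\phi$ commutes with permutations.

On a small ball of such points $\lambda$ choose a holomorphic ordering $\mu(\lambda)$ of the roots of $P_{f(z)}$. Identify the two fibres with $GL_n/T$ by $hT\mapsto h\diag(\lambda)h^{-1}$ and $hT\mapsto h\diag(\mu(\lambda))h^{-1}$. The restrictions of $F$ then become mutually homotopic self-mappings of $GL_n/T$. Hence $\phi$ is a fixed permutation of $\mu$ on this ball, and so it is holomorphic.

We have $\pi_n\circ\phi=f\circ\pi_n$, so $\phi$ is locally bounded near the hyperplanes $\{\lambda_j=\lambda_k\}$. It thus extends holomorphically to $\tilde U$. The same identity shows that the extension maps $\tilde U$ properly into $\tilde V$. Finally, the product over $j<k$ of the squares of the quotients \thetag{1} equals $((\Delta\circ f)/\Delta)\circ\pi_n$. By \thetag{5}, $\phi$ is admissible.
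\qed
\enddemo

\demo{Proof of Theorem 3} Let $\phi:\tilde U\to\tilde V$ be proper and admissible. It induces a proper holomorphic mapping $f:U\to V$ with $f\circ\pi_n=\pi_n\circ\phi$. We claim that $(\sigma,F_\phi):\Cal X_U\to W_f$ is biholomorphic.

The Vandermonde determinants of $\phi(\lambda)$ and $\lambda$ differ by a zero-free holomorphic factor. The argument that defined $p_z$ therefore also gives polynomials $q_z$ of degree less than $n$, holomorphic in $z\in U$, with $q_{\pi_n(\lambda)}(\phi_j(\lambda))=\lambda_j$. For $z\notin\Cal J$, the polynomial $P_z$ divides $q_z(p_z(t))-t$, and $P_{f(z)}$ divides $p_z(q_z(t))-t$. By continuity of the remainders, this holds for all $z\in U$. The spectral mapping theorem and the Cayley--Hamilton theorem now show that $(z,B)\mapsto q_z(B)$ is the inverse of $(\sigma,F_\phi)$. This proves the claim.

The projection $W_f\to\Cal X_V$ is proper. Hence $F_\phi$ is proper, and so is every $F_\phi\circ\Psi$.

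Conversely, let $F$ be proper. Take $f$ from Proposition 10 and $\phi$ from Lemma 11. Then $\Psi:=(\sigma,F_\phi)^{-1}\circ(\sigma,F)$ is a spectrum-preserving automorphism of $\Cal X_U$, and $F=F_\phi\circ\Psi$.
\qed
\enddemo

\demo{Proof of Theorem 2} The mappings listed in the theorem are clearly biholomorphic. Conversely, let $F$ be proper. By Lemma 9 and Theorem 3, $F=F_\phi\circ\Psi$ with $\phi:D_1^n\to D_2^n$ proper and admissible. We show that some component of $\phi$ depends on $\lambda_1$ alone. This is the argument of Remmert and Stein \cite{Rem-Ste~1960}, with a weight that takes the place of boundedness.

Choose distinct $a,b,c\notin D_2$ and put $R(w):=(w-a)(w-b)(w-c)$. Let $\kappa$ be the density of the Poincar\'e metric of $D_2$, and put $\eta:=1/(\kappa^2|R|)$. For a finite $w_0\in\partial D_2$ compare $\kappa$ with the Poincar\'e density of $\Bbb C\setminus\{a,b,c,w_0\}$. At infinity compare it with that of $\Bbb C\setminus\{a,b,c\}$. The behaviour of these densities at a puncture gives
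$$
\gather
\eta(w)=O\big(|w-w_0|\log^2|w-w_0|\big)\quad\text{as }w\to w_0,\\
\eta(w)=O\big(|w|^{-1}\log^2|w|\big)\quad\text{as }w\to\infty.
\endgather
$$
So $\eta$ is bounded, and it tends to $0$ as $w$ leaves the compact subsets of $D_2$.

Suppose that for every $j$ there is a $k_j\neq1$ with $\partial\phi_j/\partial\lambda_{k_j}\not\equiv0$. Then the holomorphic function
$$
h:=\prod_{j=1}^n\frac{(\partial\phi_j/\partial\lambda_{k_j})^2}{R(\phi_j)}
$$
is not identically zero. Fix $\lambda_2,\ldots,\lambda_n$, together with discs in $D_1$ centred at these points. The Schwarz--Pick lemma on these discs bounds $\kappa(\phi_j)|\partial\phi_j/\partial\lambda_{k_j}|$ independently of $\lambda_1$. Hence $|h|\leq M\prod_j\eta(\phi_j)$ with $M$ independent of $\lambda_1$. Since $\phi$ is proper, the right side tends to $0$ as $\lambda_1$ leaves the compact subsets of $D_1$. The maximum principle gives $h\equiv0$, a contradiction.

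Thus $\phi_j(\lambda)=g(\lambda_1)$ for some $j$, and $g(D_1)=D_2$ because $\phi$ is onto. By symmetry, $\phi_{\nu(j)}(\lambda)=g(\lambda_{\nu(1)})$ for all permutations $\nu$. If $j\neq1$ and $n\geq3$, a permutation fixing $j$ and moving $1$ would make $g$ constant. So either $\phi(\lambda)=(g(\lambda_1),\ldots,g(\lambda_n))$, or $n=2$ and $\phi(\lambda)=(g(\lambda_2),g(\lambda_1))$.

In both cases admissibility implies that $g$ is injective, hence biholomorphic. In the first case $F_\phi(A)=g(A)$. In the second case $F_\phi(A)=g((\tr A)\Bbb I_2-A)$, and we absorb the spectrum-preserving involution $A\mapsto(\tr A)\Bbb I_2-A$ into $\Psi$.
\qed
\enddemo

\demo{Proof of Theorem 1} If $\Bbb C\setminus D$ is infinite, apply Theorem 2. If it is finite with at least two points, apply Lemma 8.

If $D=\Bbb C$, then squaring one entry is a proper self-mapping of $\Omega_n(D)=\Cal M_n$ of multiplicity two. If $D$ omits exactly one point, we may assume that $\Omega_n(D)=GL_n$. Then $A\mapsto(\det A)A$ is a surjective endomorphism of the group $GL_n$ with kernel $\{c\Bbb I_n:c^{n+1}=1\}$. It is therefore proper, of multiplicity $n+1$.
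\qed
\enddemo

\remark{Remark 12} The description in Theorem 2 fails for $D_1=D_2=D$ whenever $\#(\Bbb C\setminus D)\leq n$. To see this, choose distinct points $a_1,\ldots,a_n$ that include all points of $\Bbb C\setminus D$, and let $v$ be the last column of $A$. Then
$$
(\det(a_j\Bbb I_n-A))_{j=1}^n=b+Lv,
$$
where the vector $b$ and the matrix $L$ are polynomial in the other columns. Put $\delta:=\det L$, and let $u$ be the first column of the adjugate of $L$. Define entire mappings $\Phi_\pm$ by replacing $v$ with
$$
v+\frac{e^{\pm\delta}-1}{\delta}\det(a_1\Bbb I_n-A)\,u .
$$
They multiply $\det(a_1\Bbb I_n-A)$ by $e^{\pm\delta}$ and preserve the other $n-1$ determinants. They are inverse to each other, so they are automorphisms of $\Omega_n(D)$. The function $\delta$ vanishes at diagonal matrices, but not at companion matrices written with the coefficients in the last column. So $e^\delta$ is non-constant on every $\Cal T_z$, and $\Phi_+$ does not map the sets $\Cal T_z$ into one another.

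Theorem 1 covers self-mappings in this range. We do not know whether a proper holomorphic mapping $\Omega_n(D_1)\to\Omega_n(D_2)$ between two different domains must be injective when $2\leq\#(\Bbb C\setminus D_2)\leq n$.
\endremark

\Refs
\widestnumber\key{Bha-Bis-Div-Jan~2018}

\ref\key Ale~1977\by H. Alexander\paper Proper holomorphic mappings in $\Bbb C^n$\jour Indiana Univ. Math. J.\vol 26\yr 1977\pages 137--146\endref

\ref\key Bea~2001\by A. Beauville\paper Endomorphisms of hypersurfaces and other manifolds\paperinfo arXiv:math/0008205\endref

\ref\key Ber-Cha-Lon~2021\by S. Bera, V. S. Chandel, M. Londhe\paper On a spectral version of Cartan's theorem\paperinfo arXiv:2105.11284\endref

\ref\key Bha-Bis-Div-Jan~2018\by G. Bharali, I. Biswas, D. Divakaran, J. Janardhanan\paper Proper holomorphic mappings onto symmetric products of a Riemann surface\paperinfo arXiv:1802.08231\endref

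\ref\key Bor~1953\by A. Borel\paper Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts\jour Ann. of Math.\vol 57\yr 1953\pages 115--207\endref

\ref\key Cha-Gor~2015\by D. Chakrabarti, S. Gorai\paper Function theory and holomorphic maps on symmetric products of planar domains\paperinfo arXiv:1307.4607\endref

\ref\key Con-Slo~1999\by J. H. Conway, N. J. A. Sloane\book Sphere Packings, Lattices and Groups\bookinfo 3rd edition\publ Springer\yr 1999\endref

\ref\key Edi-Zwo~2005\by A. Edigarian, W. Zwonek\paper Geometry of the symmetrized polydisc\jour Arch. Math. (Basel)\vol 84\yr 2005\pages 364--374\endref

\ref\key Kas-Sch~1990\by M. Kashiwara, P. Schapira\book Sheaves on Manifolds\publ Springer\yr 1990\endref

\ref\key Kos~1963\by B. Kostant\paper Lie group representations on polynomial rings\jour Amer. J. Math.\vol 85\yr 1963\pages 327--404\endref

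\ref\key Lan~1987\by S. Lang\book Introduction to Complex Hyperbolic Spaces\publ Springer\yr 1987\endref

\ref\key Mos~1955\by G. D. Mostow\paper On covariant fiberings of Klein spaces\jour Amer. J. Math.\vol 77\yr 1955\pages 247--278\endref

\ref\key Ran-Whi~1991\by T. J. Ransford, M. C. White\paper Holomorphic self-maps of the spectral unit ball\jour Bull. London Math. Soc.\vol 23\yr 1991\pages 256--262\endref

\ref\key Rem-Ste~1960\by R. Remmert, K. Stein\paper Eigentliche holomorphe Abbildungen\jour Math. Z.\vol 73\yr 1960\pages 159--189\endref

\ref\key Zwo~2008\by W. Zwonek\paper Proper holomorphic mappings of the spectral unit ball\paperinfo arXiv:0704.0614\jour Proc. Amer. Math. Soc.\vol 136\yr 2008\pages 2869--2874\endref

\ref\key Zwo~2018\by W. Zwonek\paper Function theoretic properties of symmetric powers of complex manifolds\paperinfo arXiv:1804.09600\endref

\endRefs
\enddocument
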